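\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Self-Intersections and Whitney Stratifications:\\ van Gastel's Conjecture}
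\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Gastel conjectured that the local multiplicities of a multiple self-intersection of a complex hypersurface define a Whitney stratification. Achilles and Manaresi proved this for surfaces. We settle the conjecture in every dimension and for every number of factors. It holds when the singular locus is a curve and there are at least $\dim X$ factors, and this number is optimal. When the singular locus has larger dimension it fails for every number of factors, even for normal hypersurfaces. We also show that the part of the conjecture which concerns the smooth locus is true for varieties of arbitrary dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction}

A recurring aim in singularity theory is to find one integer, attached to each point of a variety, whose constancy guarantees that the local geometry does not change. The multiplicity is too coarse for this purpose: it equals $2$ along the entire singular line of the Whitney umbrella, including the pinch point. Teissier's polar multiplicities \cite{Te} do detect such points, but they form a sequence of numbers defined through generic projections. Intersection theory offers another candidate, which is a single number and involves no choices. One intersects the variety with itself several times and measures the result at each point. Our goal is to determine exactly when this candidate succeeds.

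\subsection*{Self-Intersection Multiplicities}
Let $X\subset\CC^n$ be a reduced algebraic variety of pure dimension $d$, with smooth locus $X_\reg$ and singular locus $X_\sing$. A pair $(M,N)$ of submanifolds of $\CC^n$ satisfies Whitney's {\bf Condition (B)} if, whenever $p_j\in M$ and $q_j\in N$ tend to one point of $N$ and both limits below exist,
\[
\lim\,[p_j,q_j]\ \subset\ \lim T_{p_j}M .
\]
Here $[p,q]$ is the line spanned by $p-q$. A {\em Whitney stratification} of $X$ is a finite partition into connected, smooth, locally closed subvarieties such that every pair satisfies Condition (B).

\begin{definition}
For $r\ge2$, let $\bC_r(X)$ be the normal cone of the diagonal $X\subset X^r$. The {\bf $r$-fold self-intersection multiplicity} $g_r(X,x)$, or simply $g_r(x)$, is the multiplicity of the scheme $\bC_r(X)$ at the point $x$ of its zero section. The {\bf $g_r$-partition} of $X$ consists of the connected components of the level sets of $g_r$.
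\end{definition}

The name is justified by \cite{AM97}, where such multiplicities are identified with pointwise degrees of St\"uckrad--Vogel intersection cycles. Achilles and Manaresi \cite{AM03} proved that the $g_2$-partition of a surface in $\CC^n$ or $\PP^n$ is a Whitney stratification, and that it is the canonical one when $n=3$. The corresponding assertion for a hypersurface of any dimension, embedded diagonally in a multiple product, is {\bf van Gastel's conjecture}. We take it in the form recorded in \cite{AM03}, where it is left open; we know of no later progress. Since we treat all values of $r$, our answer does not depend on how many factors one chooses to use.

\subsection*{This Paper}
Fix $r\ge 2$ and $1\le e\le n-2$. Our main result, Theorem \ref{thm:main}, states that the $g_r$-partition is a Whitney stratification for every hypersurface in $\CC^n$ with $e$-dimensional singular locus {\em if and only if}
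\[
e=1\qquad\text{and}\qquad r\ge n-1 .
\]
In particular the conjecture is false for every $n\ge4$. There are three steps:
\begin{enumerate}
\item we show in Theorem \ref{thm:B} that, for $X$ of any codimension, constancy of $g_r$ along a smooth $Y\subset X_\sing$ forces Condition (B) for $(X_\reg,Y)$ as soon as $r>\dim X-\dim Y$;
\item we prove the conjecture in Theorem \ref{thm:curves} for hypersurfaces with $\dim X_\sing\le1$ and $r\ge\dim X$, and we recover the canonical stratification when $r=\dim X$; and finally,
\item we compute $g_r$ in Theorem \ref{thm:formula} for the hypersurfaces $z_1^2+\cdots+z_k^2=a(x)^2$, whose singular locus is the arbitrary hypersurface $a=0$. It turns out that $g_r$ sees only the multiplicity of $a$.
\end{enumerate}
The smallest counterexample is the threefold $z^2=(y^2-tx^2)^2$. The link between self-intersections and polar loci goes back to van Gastel \cite{vG}, and the strategy of combining it with Teissier's criterion follows the surface case \cite{AM03}.

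\subsection*{Roadmap}
Section \ref{sec:prelim} collects known facts about normal cones, multiplicities and polar varieties. In Section \ref{sec:B} we express the main term of $g_r$ through polar multiplicities and deduce Condition (B). Section \ref{sec:curves} treats hypersurfaces which are singular along curves. Section \ref{sec:counter} contains the counterexamples and the proof of the main result.

\section{Normal Cones and Polar Varieties}\label{sec:prelim}

This section contains no new results. Throughout the paper, $X\subset\CC^n$ is reduced of pure dimension $d$ with $1\le d<n$, and $r\ge2$. A cycle has multiplicity $0$ at points outside its support.

\subsection{The Normal Cone of the Diagonal}
Write $v=(v_2,\ldots,v_r)\in\CC^{n(r-1)}$, and consider the variety
\[
\bD_r(X):=\overline{\{(x,v,s)\mid s\neq0,\ x\in X,\ x+sv_i\in X\text{ for }2\le i\le r\}}.
\]
This is the deformation of $X^r$ to the normal cone of its diagonal \cite[Ch.~5]{Fu}. It is flat over the $s$-line, and its scheme-theoretic fiber over $s=0$ is $\bC_r(X)$. Thus $\bC_r(X)$ has pure dimension $rd$, its components are stable under scaling $v$, and $g_r(x)$ is the multiplicity at $(x,0)$ of the cycle $[\bC_r(X)]=\dv(s)\cdot[\bD_r(X)]$.

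Over $X_\reg$ the normal cone is the sum of $r-1$ copies of the tangent bundle. Setting
\[
\bT_r(X):=\overline{\{(x,v)\mid x\in X_\reg,\ v_i\in T_xX\text{ for all }i\}},
\]
we therefore have
\begin{equation}\label{eq:cycle}
[\bC_r(X)]=[\bT_r(X)]+\sum_j n_j[\Gamma_j],
\end{equation}
where $n_j>0$ and each $\Gamma_j$ is an irreducible variety lying over $X_\sing$. We put $\tau_r(x):=\mult_{(x,0)}\bT_r(X)$.

\subsection{Multiplicities}
The multiplicity of a variety is a Zariski upper semicontinuous function of the point. We will combine this with the following observation, in which the topology is the Euclidean one.

\begin{lemma}\label{lem:sum}
If a finite sum of integer-valued upper semicontinuous functions is constant near a point, then so is each summand.
\end{lemma}
\begin{proof}
Near the given point, each summand is at most its value at that point. Since the sum is constant, none of these inequalities is strict.
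\end{proof}

Let $\pi:V'\to V$ be a proper surjection of degree $\delta$ between irreducible varieties of equal dimension. By \cite[Prop.~4.2 and \S4.3]{Fu}, the Segre class of a scheme-theoretic fiber satisfies
\begin{equation}\label{eq:proj}
\int s(\pi^{-1}(x),V')=\delta\cdot\mult_xV .
\end{equation}
Summing over components, this also holds with $\delta=1$ for proper birational maps of reduced pure dimensional varieties.

\begin{lemma}\label{lem:initial}
Let $\Gamma$ be a pure dimensional affine cone with vertex $0$. Let $h_1,\ldots,h_r$ be polynomials whose initial forms at $0$ have positive degrees $e_1,\ldots,e_r$ and cut $\Gamma$ in codimension $r$. Then the intersection $\dv(h_1)\cdots\dv(h_r)\cdot[\Gamma]$ is proper near $0$, and it has multiplicity $e_1\cdots e_r\deg\Gamma$ there.
\end{lemma}
\begin{proof}
The initial forms vanish on the tangent cone of the intersection, which gives properness. After adding generic linear forms to the list, we may assume that the initial forms vanish together on $\Gamma$ only at $0$. The intersection number is then the product of the multiplicities by \cite[Cor.~12.4]{Fu}.
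\end{proof}

\subsection{Polar Multiplicities}
Let $\nu:\widehat X\to X$ be the Nash modification, that is, the closure of the graph of the Gauss map $X_\reg\to\mathrm{Gr}(d,n)$. It carries the tautological sequence of vector bundles
\[
0\to\cT\to\mathcal O^n\to\cQ\to0 .
\]
Write $F_x$ for the scheme $\nu^{-1}(x)$. For each Schubert class $\sigma_\lambda$, pulled back from the Grassmannian, define
\[
m_\lambda(x):=\int\sigma_\lambda\cap s(F_x,\widehat X).
\]
A flag in $\CC^n$ determines a Schubert variety $\Omega_\lambda$, and hence a {\bf polar variety} $P_\lambda$, which is the closure of $\{x\in X_\reg\mid T_xX\in\Omega_\lambda\}$. The following description comes from the work of L\^e and Teissier \cite{LT}; we recall the argument.

\begin{lemma}\label{lem:polar}
For each $x\in X$, we have $m_\lambda(x)=\mult_xP_\lambda$ for all flags in a dense Zariski open set. The function $m_\lambda$ is nonnegative and upper semicontinuous.
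\end{lemma}
\begin{proof}
Let $B$ be the blow-up of $\widehat X$ along $F_x$, with exceptional divisor $D$, and let $P'\subset B$ be the preimage of $\Omega_\lambda$. Put $l=d-|\lambda|$. For a generic flag, Kleiman's transversality theorem \cite{Kl} shows that $P'$ is empty or generically reduced of pure dimension $l$, that it represents $\sigma_\lambda\cap[B]$, and that none of its components lies in $D$ or over $X_\sing$. So $P'\to P_\lambda$ is proper and birational, and the fiber over $x$ is the Cartier divisor $D\cap P'$. If $l\ge1$, then \eqref{eq:proj} and \cite[Cor.~4.2.2]{Fu} give
\[
\mult_xP_\lambda=\int(-D)^{l-1}\cdot D\cdot[P']=\int(-D)^{l-1}\cdot\sigma_\lambda\cap[D]=m_\lambda(x).
\]
If $l\le0$, both ends of this equation vanish.

Given a sequence $x_j\to x$, use Baire's theorem to choose one flag which is generic for $x$ and for all the $x_j$. Semicontinuity now follows from that of the multiplicity of the single variety $P_\lambda$.
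\end{proof}

When $\lambda$ is a column of $k$ boxes, we have $\sigma_\lambda=c_k(\cT^*)$, and we write $P_k$ and $m_k$. These are the classical polar varieties and {\bf polar multiplicities}: $P_k$ is the closure of the critical locus on $X_\reg$ of the first $d-k+1$ of a generic list of linear forms. In particular, $X=P_0\supset P_1\supset\cdots$. We will use Teissier's criterion \cite[Ch.~V, Thm.~1.2]{Te}; see also \cite{GT}.

\begin{theorem}\label{thm:teissier}
Let $Y\subset X_\sing$ be a smooth locally closed subvariety and let $y\in Y$. The pair $(X_\reg,Y)$ satisfies Condition (B) near $y$ if and only if $m_0,\ldots,m_{d-1}$ are constant on $Y$ near $y$.
\end{theorem}

We also recall that Condition (B) holds automatically when the smaller stratum is a point \cite{Wh}.

\section{Condition (B) from Self-Intersections}\label{sec:B}

Here we show that each additional factor in the self-intersection brings one more polar multiplicity into $g_r$. The codimension of $X$ is arbitrary unless stated otherwise.

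\subsection{The Main Term}

\begin{proposition}\label{prop:tau}
There are integers $b_\lambda\ge0$, depending only on $r,d$ and $n$, such that
\[
\tau_r=\sum_\lambda b_\lambda m_\lambda .
\]
The coefficient of $m_k$ is $\binom{r-1}{k}$. If $X$ is a hypersurface, then $\tau_r=\sum_{k=0}^{d-1}\binom{r-1}{k}m_k$.
\end{proposition}
\begin{proof}
Let $E\subset\widehat X\times\CC^{n(r-1)}$ be the total space of $\cT^{\oplus(r-1)}$. The map $\nu\times\mathrm{id}$ restricts to a proper birational map $E\to\bT_r(X)$. Since $E$ is a subbundle, the coordinates of $v$ generate the ideal of its zero section. Hence the fiber over $(x,0)$ is the scheme $F_x$, placed in the zero section. Its normal cone in $E$ is the direct sum of its normal cone in $\widehat X$ with $E|_{F_x}$. By \eqref{eq:proj} and \cite[Ex.~4.1.5]{Fu},
\[
\tau_r(x)=\int c(\cT)^{-(r-1)}\cap s(F_x,\widehat X)=\int c(\cQ)^{r-1}\cap s(F_x,\widehat X).
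\]
Now $c(\cQ)$ is the sum of the special Schubert classes. By Pieri's rule \cite[\S14.7]{Fu}, multiplication by $c(\cQ)$ adds boxes to a diagram in all possible ways, with no two new boxes in the same column. So $c(\cQ)^{r-1}=\sum b_\lambda\sigma_\lambda$ with $b_\lambda\ge0$. A column of $k$ boxes arises exactly when $k$ of the $r-1$ factors add one box each and the others add none. Finally, for a hypersurface every diagram is a column, and $m_d=0$ because $\dim F_x<d$.
\end{proof}

It follows that $g_r\ge\tau_r\ge m_0\ge2$ on $X_\sing$. At a smooth point the normal cone is smooth, so
\begin{equation}\label{eq:reg}
X_\reg=\{x\in X\mid g_r(x)=1\}.
\end{equation}

\subsection{Equi-multiplicity of the Normal Cone}

\begin{theorem}\label{thm:B}
Let $Y\subset X_\sing$ be a connected, smooth, locally closed subvariety, and assume $r>d-\dim Y$. If either $g_r$ or $\tau_r$ is constant on $Y$, then $(X_\reg,Y)$ satisfies Condition (B).
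\end{theorem}
\begin{proof}
We may assume $\dim Y\ge1$. Put $c=d-\dim Y$. If $g_r$ is constant on $Y$, then so is $\tau_r$, by \eqref{eq:cycle} and Lemma \ref{lem:sum}. Since $\binom{r-1}{k}>0$ for $k\le c$, Proposition \ref{prop:tau} together with Lemmas \ref{lem:sum} and \ref{lem:polar} shows that $m_0,\ldots,m_c$ are constant on $Y$.

The set $\nu^{-1}(Y)$ is nowhere dense in $\widehat X$. For general $y\in Y$ we therefore have $\dim F_y\le d-1-\dim Y=c-1$, and so $m_c(y)=0$. Being constant, $m_c$ vanishes at every $y\in Y$. This means that a generic $P_c$ does not pass through $y$. Neither do its subvarieties $P_k$ for $k>c$, so these $m_k$ also vanish on $Y$. All polar multiplicities are thus constant on $Y$, and Theorem \ref{thm:teissier} applies.
\end{proof}

For hypersurfaces, a single multiplicity characterises Condition (B).

\begin{corollary}
Let $X$ be a hypersurface, with $Y$ and $r$ as in Theorem \ref{thm:B}. Then $(X_\reg,Y)$ satisfies Condition (B) if and only if $\bT_r(X)$ has constant multiplicity along $Y\times\{0\}$.
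\end{corollary}
\begin{proof}
One direction is Theorem \ref{thm:B}. The other follows from Theorem \ref{thm:teissier} and the last assertion of Proposition \ref{prop:tau}.
\end{proof}

We also obtain a substitute for the conjecture which is valid for all varieties. It uses the self-intersections of all stratum closures.

\begin{corollary}
Let $r\ge d$. Suppose that $X$ is partitioned into finitely many connected, smooth, locally closed subvarieties, and that the closure of each piece is a union of pieces. If $g_r(\overline M,\cdot)$ is constant on $N$ for all pieces $M$ and $N\subset\overline M-M$, then the partition is a Whitney stratification.
\end{corollary}
\begin{proof}
By \eqref{eq:reg}, such an $N$ lies either in the smooth locus or in the singular locus of $\overline M$. Condition (B) is clear in the first case, and also when $N$ is a point. Otherwise $\dim M-\dim N\le d-1<r$, and we apply Theorem \ref{thm:B} to $\overline M$.
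\end{proof}

\section{Hypersurfaces Singular along Curves}\label{sec:curves}

Theorem \ref{thm:B} does not say that the level sets of $g_r$ are smooth. For that we need the remaining components $\Gamma_j$ of \eqref{eq:cycle}. In this section $X$ is the hypersurface defined by a squarefree polynomial $f$, and $d=n-1\ge2$.

\subsection{Components over the Singular Locus}

\begin{lemma}\label{lem:ci}
If $\dim X_\sing\le n-r$, then $\bC_r(X)$ is the complete intersection scheme
\[
f(x)=df_x(v_2)=\cdots=df_x(v_r)=0 .
\]
\end{lemma}
\begin{proof}
Let $W$ be the scheme defined by the $r$ polynomials $f(x)$ and $(f(x+sv_i)-f(x))/s$. It agrees with $\bD_r(X)$ where $s\ne0$, and all of its components have dimension at least $nr+1-r=rd+1$. Its fiber over $s=0$ is the scheme in the statement. This fiber is supported on $\bT_r(X)\cup(X_\sing\times\CC^{n(r-1)})$, which has dimension $rd$ by hypothesis. So $W$ is a complete intersection with no component in $\{s=0\}$. Complete intersections have no embedded components, whence $W=\bD_r(X)$.
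\end{proof}

\begin{lemma}\label{lem:visible}
Assume $\dim X_\sing=1$ and $r\ge d$. Every irreducible curve $S\subset X_\sing$ is the image of some component of $\bC_r(X)$.
\end{lemma}
\begin{proof}
For $r=d$, Lemma \ref{lem:ci} shows that $\bC_d(X)$ contains $S\times\CC^{n(d-1)}$. This variety has dimension $d^2$, so it is a component.

Suppose inductively that a component $\Gamma$ of $\bC_r(X)$ has image $S$. Forgetting $v_{r+1}$ gives a map $\rho:\bC_{r+1}(X)\to\bC_r(X)$, which is surjective because $v_{r+1}=0$ defines a section. The source has pure dimension $(r+1)d$ and the target has dimension $rd$, so every fiber has dimension at least $d$. Hence some component of $\rho^{-1}(\Gamma)$ dominates $\Gamma$ and has dimension at least $(r+1)d$. It is a component of $\bC_{r+1}(X)$, and it dominates $S$. Its image is closed, being its intersection with the zero section.
\end{proof}

\begin{lemma}\label{lem:cone}
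Let $S$ be an irreducible curve. Let $\Gamma\subset S\times\CC^N$ be an irreducible closed subvariety which maps onto $S$ and is stable under scaling $\CC^N$. If $\delta$ is the degree of its general fiber, then $\mult_{(x,0)}\Gamma=\delta\cdot\mult_xS$ for every $x\in S$.
\end{lemma}
\begin{proof}
Put $l=\dim\Gamma-1$. The fiber $\Gamma_x$ is a cone of dimension at most $l$, so there is a linear map $\pi:\CC^N\to\CC^l$ whose kernel meets $\Gamma_x$ only at $0$. As $\PP(\ker\pi)$ is complete, the same holds for all fibers over a Zariski neighborhood $U$ of $x$. By compactness of the unit sphere, an inequality $|v|\le C|\pi(v)|$ holds on $\Gamma$ locally over $U$. Therefore
\[
\mathrm{id}\times\pi:\Gamma|_U\to U\times\CC^l
\]
is finite. It is surjective for dimension reasons, it has degree $\delta$, and $(x,0)$ is the only point over $(x,0)$. The same inequality shows that the maximal ideal of this point is integral over the ideal of the fiber. These two ideals thus have equal Samuel multiplicity, and \eqref{eq:proj} gives the result.
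\end{proof}

\subsection{The Stratification}
When $\dim X_\sing\le1$, the canonical Whitney stratification of $X$ has a simple description. Its point strata are the singular points near which $X_\sing$ is not a smooth curve, or near which $(X_\reg,X_\sing)$ fails Condition (B). Its other strata are the connected components of the rest of $X_\sing$ and of $X_\reg$.

\begin{theorem}\label{thm:curves}
Let $X$ be a hypersurface of dimension $d\ge 2$ with $\dim X_\sing\le1$. For every $r\ge d$, the $g_r$-partition of $X$ is a Whitney stratification. For $r=d$ it is the canonical one.
\end{theorem}
\begin{proof}
Each $\Gamma_j$ in \eqref{eq:cycle} maps onto a curve or a point. Proposition \ref{prop:tau} and Lemmas \ref{lem:visible} and \ref{lem:cone} give
\begin{equation}\label{eq:gcurves}
g_r(x)=\sum_{k=0}^{d-1}\binom{r-1}{k}m_k(x)+\sum_Se_S\mult_xS+\epsilon(x).
\end{equation}
Here $S$ runs over the irreducible curves in $X_\sing$, each $e_S$ is a positive integer, and $\epsilon\ge0$ has finite support. All summands are upper semicontinuous.

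Let $\Sigma$ consist of the isolated points of $X_\sing$ and of the points at which some restriction $g_r|_S$ is not locally constant. This set is finite. Suppose that $g_r|_S$ is constant near $x\in S$. By Lemma \ref{lem:sum}, the multiplicity of every singular curve is constant along $S$ near $x$. So $S$ is smooth at $x$, no other singular curve passes through $x$, and consequently $x\notin\Sigma$.

This has two consequences. First, the sets $S-\Sigma$ are disjoint, smooth, connected curves on which $g_r$ is constant. Second, at a point of $\Sigma$ the value of $g_r$ differs from its general value on every singular curve through that point, so the point is isolated in its level set. In view of \eqref{eq:reg}, the $g_r$-partition consists of the components of $X_\reg$, the curves $S-\Sigma$, and the points of $\Sigma$. The pairs $(X_\reg,S-\Sigma)$ satisfy Condition (B) by Theorem \ref{thm:B}, and in all other incident pairs the smaller stratum is a point.

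Now let $r=d$. A component over a point would have dimension at most $n(d-1)=d^2-1$, which is too small. Hence $\epsilon=0$. By \eqref{eq:gcurves} and Lemma \ref{lem:sum}, a singular point lies outside $\Sigma$ exactly when $X_\sing$ is locally a smooth curve along which all the $m_k$ are constant. By Theorem \ref{thm:teissier}, $\Sigma$ is the set of canonical point strata.
\end{proof}

The bound on $r$ cannot be lowered, either here or in Theorem \ref{thm:B}.

\begin{example}\label{ex:few}
Let $2\le r\le d-1$, and let $X\subset\CC^{d+1}$ be defined by
\[
f=z_1^2+\cdots+z_{d-1}^2+w^2(w+t).
\]
Its singular locus is the $t$-axis $Y$, so Lemma \ref{lem:ci} applies. At the point $t=t_0$ of $Y$, the initial form of $f$ is the quadric $Q=\sum z_i^2+t_0w^2$, which has rank at least $d-1\ge r$. The equations of $\bC_r(X)$ have initial forms $Q(x)$ and $dQ_x(v_i)$. Their common zero set has codimension $r$ where $x\notin\ker Q$, and the condition $x\in\ker Q$ has codimension at least $r$. Lemma \ref{lem:initial} gives $g_r=2^r$ at every point of $Y$.

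However, Condition (B) fails at the origin. The tangent hyperplane at $(z,w,t)=(0,\eta^2,-\eta^2)$ is $\{w+t=0\}$ for all $\eta\ne0$, while the secants from these points to $(0,0,\eta)$ tend to the $t$-axis as $\eta\to0$.
\end{example}

\section{Hypersurfaces with Larger Singular Loci}\label{sec:counter}

Once $X_\sing$ has dimension two, Condition (B) must also hold between strata of positive dimension inside $X_\sing$. We now show that self-intersections of $X$ do not control such pairs. Our examples are pulled back from a quadric cone, so we begin by studying that cone.

\subsection{The Quadric Cone}
Fix $k\ge1$. Write points of $\CC^k\times\CC$ as $p=(z,w)$, and let $q(p)=z_1^2+\cdots+z_k^2-w^2$, with associated symmetric bilinear form $b$. Let $K=\{q=0\}$. We use coordinates $(p,u)$ on $\bC_r(K)$, where $u_i=(\zeta_i,\omega_i)\in\CC^k\times\CC$ for $2\le i\le r$. The decomposition \eqref{eq:cycle} becomes
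\[
[\bC_r(K)]=[\bT_r(K)]+R,
\]
where $R$ is an effective cycle of dimension $rk$, possibly zero, supported in $\{p=0\}$. All components are cones under simultaneous scaling of $(p,u)$. Define
\[
\beta(k,r):=2\sum_{j\ge k}\binom{r-1}{j},
\]
and note that $\beta(k,r)>0$ if and only if $r>k$.

\begin{lemma}\label{lem:quadric}
With this notation,
\begin{enumerate}
\item $\deg\bT_r(K)=2^r-\beta(k,r)$ and $\deg R=\beta(k,r)$;
\item the forms $w,\omega_2,\ldots,\omega_r$ cut $\bT_r(K)$ in codimension $r$; and
\item the forms $\omega_2,\ldots,\omega_r$ cut each component of $R$ in codimension $r-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The variety $\bD_r(K)$ is a flat family of cones whose general fiber is linearly isomorphic to $K^r$. Hence $\deg\bC_r(K)=2^r$. For $j\le k-1$, a generic polar variety $P_j$ of $K$ is a generic linear section of codimension $j$, so $m_j(0)=2$. Proposition \ref{prop:tau} gives $\deg\bT_r(K)=2\sum_{j<k}\binom{r-1}{j}=2^r-\beta(k,r)$.

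(2) The tangent hyperplanes of $K$ are the $\ker b(p',\cdot)$ with $[p']\in\PP(K)$. They form a complete family of dimension $k-1$. A nonzero point of $K$ has $z\neq0$, so each of these hyperplanes meets $\CC^k\times\{0\}$ in dimension $k-1$. The nonzero points $p\in K$ with $w=0$ form a set of dimension at most $k-1$. Thus the part of the intersection with $p\ne0$ has dimension at most
\[
(k-1)+(r-1)(k-1)=rk-r .
\]
At a point of $\bT_r(K)$ with $p=0$, all the $u_i$ lie in one tangent hyperplane. The same count therefore bounds the part with $p=0$.

(3) If $s\neq0$ and both $p$ and $p+su_i$ lie in $K$, then $s\,q(u_i)+2b(p,u_i)=0$. Consider the $k$-dimensional projective variety
\[
\Lambda=\{[\alpha:p']\in\PP^{k+1}\mid q(p')=0\}.
\]
It contains $[s:p]$. Passing to the limit, for each $(p,u)\in\bC_r(K)$ we find a point $[\alpha:p']\in\Lambda$ such that all the $u_i$ are zeros of the polynomial $\alpha q+2b(p',\cdot)$. This polynomial does not vanish identically on $\CC^k\times\{0\}$. Indeed, that would force $\alpha=0$ and $z'=0$, and then $q(p')=0$ would give $p'=0$. So for a given point of $\Lambda$, each $u_i$ with $\omega_i=0$ varies in dimension at most $k-1$. The intersection in question has dimension at most $k+(r-1)(k-1)=rk-(r-1)$.
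\end{proof}

\subsection{Pullbacks of the Quadric Cone}
For a nonconstant polynomial $a$ on $\CC^m$, consider the reduced hypersurface
\[
X_a:=\{(z,x)\in\CC^k\times\CC^m\mid z_1^2+\cdots+z_k^2=a(x)^2\}.
\]
It has dimension $d=k+m-1$. The partial derivatives in $z$ show that its singular locus is $\{z=0,\ a(x)=0\}$.

\begin{theorem}\label{thm:formula}
If $a$ vanishes to order $\mu\ge1$ at $x_0$, then for every $r\ge2$,
\[
g_r\big(X_a,(0,x_0)\big)=2^r+\beta(k,r)\,(\mu-1).
\]
\end{theorem}
\begin{proof}
We may take $x_0=0$. If $\mu=1$, then $a$ is a local analytic coordinate, and $X_a$ is locally isomorphic to $K\times\CC^{m-1}$. The number $g_r$ is an analytic invariant, and the factor $\CC^{m-1}$ merely multiplies the normal cone by an affine space. So $g_r=\deg\bC_r(K)=2^r$.

Assume from now on that $\mu\ge2$. Let $\bD'=\bD_r(K)\times\CC^{mr}$, with coordinates $x,v_2,\ldots,v_r\in\CC^m$ on the second factor. Consider the $r$ polynomials
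\[
\phi_1=w-a(x),\qquad\phi_i=\omega_i-\frac{a(x+sv_i)-a(x)}{s}\quad(2\le i\le r).
\]
Their common zero set is a graph over the space of the variables $(z,\zeta,x,v,s)$. That space contains $\bD_r(X_a)$, which we identify with its lift to the graph. Where $s\ne0$, the variety $\bD'$ is a complete intersection, and the $\phi_i$ cut out on it the reduced scheme $X_a^r\times\CC^*$. Therefore
\begin{equation}\label{eq:graph}
\dv(\phi_1)\cdots\dv(\phi_r)\cdot[\bD']=[\bD_r(X_a)]
\end{equation}
on the open set $s\ne0$. Setting $s=0$ turns the $\phi_i$ into
\[
\psi_1=w-a(x),\qquad\psi_i=\omega_i-da_x(v_i).
\]
Both $a(x)$ and $da_x(v_i)$ vanish to order $\mu\ge2$ at the origin. We examine the $\psi_i$ on the two parts of $\bC_r(K)\times\CC^{mr}$.
\begin{enumerate}
\item {\bf On $\bT_r(K)\times\CC^{mr}$}, the initial forms of the $\psi_i$ are $w,\omega_2,\ldots,\omega_r$. By Lemmas \ref{lem:quadric}(2) and \ref{lem:initial}, the intersection is proper near the origin and has multiplicity $\deg\bT_r(K)$ there.
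\item {\bf On $R\times\CC^{mr}$}, the coordinate $w$ vanishes, so we may replace $\psi_1$ by $a(x)$. The initial forms are now $\omega_2,\ldots,\omega_r$ and a nonzero form of degree $\mu$ in the separate variables $x$. By Lemmas \ref{lem:quadric}(3) and \ref{lem:initial}, the intersection is proper near the origin and has multiplicity $\mu\deg R$ there.
\end{enumerate}
In particular, the set $\bD'\cap\{\phi=0,\ s=0\}$ has dimension $rk+mr-r=rd$ near the origin. Every component of $\bD'\cap\{\phi=0\}$ has dimension at least $rd+1$, so no component through the origin lies in $\{s=0\}$. Hence \eqref{eq:graph} holds on a full neighborhood of the origin. Intersect it with $\dv(s)$. Since proper intersections with Cartier divisors commute \cite[Thm.~2.4]{Fu}, we obtain
\[
[\bC_r(X_a)]=\dv(\psi_1)\cdots\dv(\psi_r)\cdot\big([\bC_r(K)]\times\CC^{mr}\big)
\]
near the origin. Adding the two contributions above gives $g_r=\deg\bT_r(K)+\mu\deg R$, and Lemma \ref{lem:quadric}(1) completes the proof.
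\end{proof}

\subsection{The Conjecture}

\begin{theorem}\label{thm:main}
Let $n\ge3$, $r\ge2$ and $1\le e\le n-2$. The following are equivalent:
\begin{enumerate}
\item for every reduced hypersurface $X\subset\CC^n$ with $\dim X_\sing=e$, the $g_r$-partition of $X$ is a Whitney stratification;
\item $e=1$ and $r\ge n-1$.
\end{enumerate}
If $e\ge2$, then a single hypersurface violates (1) for all $r$, and it may be chosen normal when $e\le n-3$.
\end{theorem}
\begin{proof}
The case $e=1$ is covered by Theorem \ref{thm:curves} and Example \ref{ex:few}. For $e\ge2$, take $k=n-e-1$ and $m=e+1\ge3$, and let $X=X_a$ with
\[
a=x_2^2-x_3x_1^2 .
\]
The singular locus of $X$ is $S=\{z=0,\ a=0\}$, which has dimension $e$. If $e\le n-3$, then $S$ has codimension $k\ge2$ in $X$, so $X$ is normal by Serre's criterion.

The singular locus of $S$ is the linear space $Y=\{z=0,\ x_1=x_2=0\}$. The polynomial $a$ has order $1$ on $S-Y$ and order $2$ at every point of $Y$, including the origin. We now apply Theorem \ref{thm:formula} and \eqref{eq:reg}.

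If $r\le k$, then $g_r$ is constant on $S$. Thus $S$ is a piece of the $g_r$-partition, and it is not smooth.

If $r>k$, then $S-Y$ and $Y$ are pieces of the $g_r$-partition. For $\eta\ne0$, let $p_\eta\in S-Y$ be the point whose only nonzero coordinate is $x_1=\eta^2$, and let $q_\eta\in Y$ be the point whose only nonzero coordinate is $x_3=\eta$. At $p_\eta$ we have $da=-\eta^4dx_3$, so $T_{p_\eta}S=\{z=0,\ x_3=0\}$. But the secants $[p_\eta,q_\eta]$ tend to the $x_3$-axis as $\eta\to0$. So $(S-Y,Y)$ fails Condition (B) at the origin.
\end{proof}

\begin{remark}
We close with three comments on variants of the conjecture.
\begin{enumerate}
\item Combining different numbers of factors does not help. In the example above, the common refinement of all the $g_r$-partitions still has $S-Y$ and $Y$ as pieces.
\item For $k=1$ our example is reducible. The hypersurface $z^2=(1+x_3)\,a(x)^2$ is irreducible and is analytically isomorphic to it near the origin. So the conjecture fails for irreducible threefolds in $\CC^4$ as well.
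\item Both $g_r$ and Condition (B) are local. Theorems \ref{thm:B} and \ref{thm:curves} therefore hold in $\PP^n$, and the projective closures of our examples disprove the projective form of the conjecture for every $n\ge4$.
\end{enumerate}
\end{remark}

\end{document}
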